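\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\core}{core}

\begin{document}

\title{Filtered screens and crossing curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of LaFountain and Penner that the curve families pinched by stable paths of simplicial coordinates, in a cell of decorated Teichm\"uller space, are exactly the boundaries of filtered screens. Both directions come from one inequality, which compares the fatgraph lengths of two curves that cross. The proof applies to every cell and every non-empty set of decorated punctures, and it uses neither the IJ Lemma nor the McShane--Penner theorem on screens.
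\end{abstract}

\maketitle

%*********************************************************
\section{Introduction}
\label{sec:intro}

The decorated Teichm\"uller space of a punctured surface is a union of cells indexed by fatgraphs \cite{BE,P1,P2}. A point of a cell is specified by one positive simplicial coordinate for each edge. When these coordinates vanish at various rates, some closed geodesics become short, and one would like to read them off from the fatgraph. The first main theorem of LaFountain and Penner \cite{LP} does this: the rates of vanishing determine a nested sequence of subgraphs, called a \emph{filtered screen}, and the short curves are the boundaries of those subgraphs. Our purpose is to give a simpler proof of that result, which is Theorem \ref{thm:main} below. (The second main theorem of \cite{LP}, a combinatorial description of the cells in a quotient of the space of filtered screens, is not treated here.)

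Nested subgraphs had been used to describe nodal surfaces in the conformal setting of Strebel differentials by Looijenga \cite{L}, following Kontsevich \cite{K}. In the hyperbolic setting, Bowditch and Epstein \cite{BE} and Mondello \cite{M2} extended the cell decomposition to pinched surfaces, in a form which forgets the components where all the coordinates vanish. The only proof known to us that identifies all the short curves is the one in \cite{LP}, and it has two stages. First, a recursion based on a Filtered IJ Lemma converts rates of vanishing of simplicial coordinates into rates of divergence of lambda lengths. Second, one applies the theorem of McShane and Penner \cite{MP}, which finds the short curves from the lambda lengths by means of Whitehead moves and estimates for traces of matrix products.

We replace both stages by one estimate. Let $\ell(\gamma)$ be the hyperbolic length of a curve $\gamma$, and let $X(\gamma)$ be the sum of the simplicial coordinates along its edge-path. We show that
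\[
\frac{X(\gamma)}{X(\delta)}\ \leq\ 2\,\frac{\exp(\ell(\gamma))-1}{1-\exp(-\ell(\delta))}
\qquad\text{whenever $\gamma$ and $\delta$ cross.}
\]
Applied in both orders, this says that $\gamma$ is pinched exactly when $X(\gamma)$ becomes negligible compared with $X(\delta)$ for every $\delta$ crossing $\gamma$. For purely topological reasons, the same condition describes the boundary of the filtered screen. There is no induction on levels, and simple cycles need no separate treatment.

Several ideas are borrowed. The picture of simplicial coordinates as horocyclic widths of the edges of a spine is that of Bowditch and Epstein \cite{BE}. We measure paths in the Euclidean metric of the Ford domain; for Euclidean structures built from Ford domains in dimension three, see \cite{Ai}. Comparing such a metric with the hyperbolic one up to a local scale factor is in the spirit of Rafi's work on quadratic differentials \cite{R}. The summation in Lemma \ref{lem:length} is a relative of the Telescoping Lemma of \cite{MP,P2}, Proposition \ref{prop:compact} adapts Bers' compactness argument, and the path that realizes a given filtered screen is the one used in \cite{LP}.

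Section \ref{sec:background} states the standard facts we use about the cell decomposition and augmented Teichm\"uller space. Section \ref{sec:lengths} proves the inequality above and applies it to sequences in a cell. Section \ref{sec:screens} recalls filtered screens and deduces the theorem.

%*********************************************************
\section{Background and notation}
\label{sec:background}

Let $F$ be a connected oriented punctured surface of finite type and negative Euler characteristic, with Teichm\"uller space $T(F)$. A \emph{curve} is the isotopy class of a simple closed curve that is neither null-homotopic nor puncture-parallel. Two curves \emph{cross} if they have no disjoint representatives. A \emph{curve family} is a possibly empty set of curves, no two of which cross.

\subsection{Cells and simplicial coordinates}

Fix a non-empty set $\cP$ of punctures, called \emph{decorated}. A point of the decorated Teichm\"uller space $\widetilde T_{\cP}(F)$ is a point of $T(F)$ together with a horocycle at each puncture in $\cP$.

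\begin{definition}[Quasi cell decomposition, dual fatgraph]
A \emph{quasi cell decomposition} based at $\cP$ is a set $E$ of disjoint, pairwise non-parallel ideal arcs, whose set of endpoints is $\cP$, cutting $F$ into polygons and once-punctured polygons. It is a \emph{quasi triangulation} if these are triangles and once-punctured monogons. The \emph{dual fatgraph} $G$ has a vertex in each polygon and an edge across each arc. The vertex of a once-punctured polygon is placed at the puncture and is called \emph{punctured}.
\end{definition}

We fix $E$ and $G$ throughout and identify $E$ with the set of edges of $G$. Choose a quasi triangulation $E'\supseteq E$ based at $\cP$. The \emph{lambda length} of an arc is $\exp(d/2)$, where $d$ is the signed distance between the horocycles at its ends. We denote it by the same letter as the arc. The \emph{simplicial coordinate} $X(e)$ of $e\in E'$ is a sum of two terms, one for each side of $e$. A triangle with sides $a,b,e$ contributes $(a^2+b^2-e^2)/(abe)$, and a once-punctured monogon contributes $2/e$.

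Let $\cC(G)\subset\widetilde T_{\cP}(F)$ be the cell of $G$, that is, the set of decorated surfaces for which the convex hull construction of \cite{EP} yields $E$.

\begin{theorem}[{\cite{P1}; \cite[Theorems 2.2.5 and 5.5.9]{P2}}]
\label{thm:cell}
The lambda lengths give a homeomorphism $\widetilde T_{\cP}(F)\to\RR_{>0}^{E'}$. The cell $\cC(G)$ is the locus where $X>0$ on $E$ and $X=0$ on $E'-E$, and $X:\cC(G)\to\RR_{>0}^E$ is a homeomorphism.
\end{theorem}

The Fuchsian group is constructed from the lambda lengths by algebraic operations. Hence each absolute trace $2\cosh(\ell(\gamma)/2)$ is a semialgebraic function of them.

Multiplying all $X(e)$ by a common factor changes only the horocycles. All our conclusions are insensitive to this, so they hold equally for the projectivized cell used in \cite{LP}.

\subsection{The fatgraph as a spine}
\label{subsec:spine}

Fix a point of $\cC(G)$, with underlying hyperbolic surface $\HH/\Gamma$.

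\begin{definition}[Height]
For each lift $h$ of a decorating horocycle, choose an upper half-plane coordinate $z=x+iy$ in which $h$ is the line $y=1$, and set $\rho_h=y$. The \emph{height} is the $\Gamma$-invariant function $\rho=\max_h\rho_h$ on $\HH$.
\end{definition}

Each $\log\rho_h$ is $1$-Lipschitz for the hyperbolic distance $d$, so
\begin{equation}
\label{eq:lip}
|\log\rho(p)-\log\rho(q)|\leq d(p,q).
\end{equation}

We use the standard dual description of the convex hull construction \cite{BE,EP}; see also \cite[Section 2]{M1}. Take the points of $\HH$ at which two or more of the $\rho_h$ attain the maximum, and add the parabolic points over the undecorated punctures. The result is the tree $\tG$ dual to the lift of $E$, realized with geodesic edges. Joining an edge to the centers of its two nearest horocycles gives two triangles which are mirror images in that edge. These triangles form a locally finite tiling of $\HH$.

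Consider the triangle belonging to an edge $e$ and a horocycle $h$. In the coordinate of $h$, after a horizontal translation,
\begin{equation}
\label{eq:edge}
e=\{R\exp(i\theta):\ \varphi\leq\theta\leq\pi-\varphi'\}.
\end{equation}
The triangle is the region vertically above $e$, and $\rho=y$ on it. Its angles at the endpoints $v,v'$ of $e$ are $\varphi,\varphi'$. At a punctured vertex the angle is zero, and we set $\rho=0$ there. The Euclidean width of the triangle is half the simplicial coordinate:
\begin{equation}
\label{eq:width}
X(e)=2R(\cos\varphi+\cos\varphi').
\end{equation}

To check the normalization in \eqref{eq:width}, note that the arc dual to $e$ runs from $\infty$ to $0$. If the triangle of $E'$ on its right has sides $e,a,b$, with $a$ vertical, then its third vertex is $\xi=b/(ae)$. The bisectors $|z|=1/e$ and $|z-\xi|=1/a$ meet at $v$, whose abscissa is therefore $(a^2+b^2-e^2)/(2abe)$. If there is a punctured monogon on the right, then $v$ is the endpoint $1/e$ of the first bisector. The left side is the same.

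Give each edge of $\tG$ the length element $2|dx|$. By the mirror symmetry this does not depend on the side used, and by \eqref{eq:width} the edge $e$ has length $X(e)$. We use the same letter for a curve and for an element of $\Gamma$ representing it. Such an element fixes no point of $\HH$ and no parabolic point. It therefore has no fixed point in the tree $\tG$, and so it translates along a unique line in $\tG$.

\begin{definition}[Edge-path and fatgraph length]
This line is the \emph{tree axis} of $\gamma$. The image in $G$ of one period is the \emph{edge-path} of $\gamma$; it does not depend on the point of $\cC(G)$. We write $X(\gamma)$ for the sum of the simplicial coordinates along the edge-path, counted with multiplicity. Equivalently, $X(\gamma)$ is the least distance by which $\gamma$ moves a point of $\tG$.
\end{definition}

\subsection{Augmented Teichm\"uller space}

The augmented Teichm\"uller space $\bar T(F)$ is the union, over curve families $\sigma$, of the strata $T_\sigma$ of marked nodal surfaces in which $\sigma$ is pinched. A sequence in $T(F)$ converges in $\bar T(F)$ if, for some pants decomposition, the Fenchel--Nielsen lengths converge in $[0,\infty)$ and the twists converge about those pants curves whose limiting length is positive. We normalize twists so that a Dehn twist adds $2\pi$.

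We need three classical facts; see \cite[Chapters 4 and 5]{B} for the first two and \cite{Ab,W} for the third.
\begin{itemize}
\item \emph{Collar lemma.} For each $B>0$ there is $w>0$ such that distinct lifts to $\HH$ of a simple closed geodesic of length at most $B$ are at distance at least $w$.
\item \emph{Bers' theorem.} Every point of $T(F)$ has a pants decomposition whose lengths are bounded by a constant depending only on $F$.
\item \emph{Continuity of lengths.} The functions $\ell(\gamma)$ extend continuously to maps $\bar T(F)\to[0,\infty]$, which together separate points. On $T_\sigma$, we have $\ell(\gamma)=0$ exactly when $\gamma\in\sigma$, and $\ell(\gamma)=\infty$ exactly when $\gamma$ crosses a member of $\sigma$.
\end{itemize}

%*********************************************************
\section{Lengths of curves in a cell}
\label{sec:lengths}

\subsection{The Crossing Lemma}

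Fix a point of $\cC(G)$ and let $ds$ be hyperbolic arclength. On each triangle of the tiling, $\rho\,ds$ is the Euclidean length element $|dz|$. We first compare it with fatgraph length.

\begin{lemma}
\label{lem:length}
Let $\gamma$ be a curve.
\begin{itemize}
\item[(a)] If $c$ is the geodesic segment from a point $p\in\HH$ to $\gamma p$, then $X(\gamma)\leq 2\int_c\rho\,ds$.
\item[(b)] If $c$ is one period of the tree axis of $\gamma$, then $\int_c\rho\,ds\leq X(\gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Projecting each triangle vertically onto its edge defines a continuous $\Gamma$-equivariant map $r:\HH\to\tG$. The path $r(c)$ joins $r(p)$ to $\gamma r(p)$, so its length $2\int_c|dx|$ is at least $X(\gamma)$. Now use $|dx|\leq|dz|=\rho\,ds$.

(b) On the edge \eqref{eq:edge} we have $\rho\,ds=R\,d\theta$, and
\[
1=2\sin^2\theta+\cos2\theta\leq 2\sin\theta+\cos 2\theta .
\]
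Integrate this, using \eqref{eq:width} and the values $\rho(v)=R\sin\varphi$ and $\rho(v')=R\sin\varphi'$. The result is
\[
\int_e\rho\,ds\ \leq\ X(e)-\rho(v)\cos\varphi-\rho(v')\cos\varphi'.
\]
Sum over the edges in one period, identifying the two ends by $\gamma$. Each vertex $v$ contributes $-\rho(v)(\cos\varphi_1+\cos\varphi_2)$, where $\varphi_1,\varphi_2$ are the angles belonging to two distinct edges of $\tG$ at $v$. If $v$ is punctured, this is zero. Otherwise the four triangles on these two edges fit around $v$ without overlap, so $2\varphi_1+2\varphi_2\leq2\pi$, and hence $\cos\varphi_1+\cos\varphi_2\geq0$. Thus no vertex contributes a positive amount.
\end{proof}

\begin{lemma}[Crossing Lemma]
\label{lem:cross}
If the curves $\gamma$ and $\delta$ cross, then at every point of $\cC(G)$,
\[
\frac{X(\gamma)}{X(\delta)}\ \leq\ 2\,\frac{\exp(\ell(\gamma))-1}{1-\exp(-\ell(\delta))}.
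\]
\end{lemma}

\begin{proof}
Choose representatives $\gamma,\delta\in\Gamma$ whose hyperbolic axes cross. The tree axis of $\delta$ is a $\delta$-invariant path in the closed disk. It therefore runs between the fixed points of $\delta$, which lie on opposite sides of the hyperbolic axis of $\gamma$. On the way it touches the circle at infinity only at parabolic points, and these are not endpoints of the axis of $\gamma$. So it meets the hyperbolic axis of $\gamma$ at some $p\in\HH$.

The geodesic segment from $p$ to $\gamma p$ has length $\ell(\gamma)$. The part of the tree axis of $\delta$ from $p$ to $\delta p$ has hyperbolic length at least $\ell(\delta)$, possibly infinite. Lemma \ref{lem:length} and \eqref{eq:lip} now give
\[
X(\gamma)\leq 2\rho(p)\int_0^{\ell(\gamma)}\exp(s)\,ds,
\qquad
X(\delta)\geq\rho(p)\int_0^{\ell(\delta)}\exp(-s)\,ds .
\]
Divide the first inequality by the second.
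\end{proof}

\subsection{Limits of sequences in a cell}

We say that a sequence or path in $\cC(G)$ converges in $\bar T(F)$ if its projection to $T(F)$ does.

\begin{definition}[Dominated curve]
A curve $\gamma$ is \emph{dominated} along a sequence or path in $\cC(G)$ if $X(\gamma)/X(\delta)\to0$ for every curve $\delta$ that crosses $\gamma$.
\end{definition}

\begin{proposition}
\label{prop:pinch}
If a sequence in $\cC(G)$ converges to a point of $T_\sigma$, then $\sigma$ is the set of dominated curves.
\end{proposition}

\begin{proof}
Let $\gamma\in\sigma$, and let $\delta$ cross $\gamma$. Then $\ell(\gamma)\to0$ and $\ell(\delta)\to\infty$, so $X(\gamma)/X(\delta)\to0$ by the Crossing Lemma.

Let $\gamma\notin\sigma$, so that $\ell(\gamma)$ is bounded away from zero. There is a curve $\delta$ crossing $\gamma$ with $\ell(\delta)$ bounded. Indeed, either a member of $\sigma$ crosses $\gamma$, or $\gamma$ is non-peripheral in a component of $F-\sigma$ and is crossed by another curve in that component. The Crossing Lemma, with $\gamma$ and $\delta$ exchanged, shows that $X(\delta)/X(\gamma)$ is bounded. So $\gamma$ is not dominated.
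\end{proof}

It remains to see that limits exist after passing to a subsequence.

\begin{lemma}
\label{lem:finite}
For each $B>0$, only finitely many curves have hyperbolic length at most $B$ somewhere in $\cC(G)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a simple closed geodesic of length at most $B$ at some point of $\cC(G)$. Represent each arc of $E$ by the two vertical rays issuing from an interior point of its dual edge. Along such a ray, $\log\rho$ increases at unit speed. Along $\gamma$, it varies by at most $B$, by \eqref{eq:lip}. So all intersections of the ray with $\gamma$ lie in a segment of the ray of length $B$. By the collar lemma they are spaced at least $w$ apart. Hence $\gamma$ meets each arc of $E$ at most $2(1+B/w)$ times. Since $E$ cuts $F$ into disks and once-punctured disks, only finitely many simple closed curves, up to isotopy, satisfy this bound.
\end{proof}

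\begin{proposition}
\label{prop:compact}
Every sequence in $\cC(G)$ has a subsequence that converges in $\bar T(F)$.
\end{proposition}

\begin{proof}
Let $S_n$ be the underlying points of $T(F)$; we pass to subsequences freely. By Bers' theorem and Lemma \ref{lem:finite}, we may assume that one pants decomposition has bounded lengths on all the $S_n$. Let $S_n'$ be obtained from $S_n$ by reducing its twists to $[0,2\pi)$. We may assume that all Fenchel--Nielsen coordinates of $S_n'$ converge.

Let $\alpha$ be a pants curve with positive limiting length, and let $2\pi m_n$ be the difference between the twists of $S_n$ and $S_n'$ about $\alpha$. Choose a curve $\beta$ that crosses $\alpha$ and no other pants curve. Its length on $S_n'$ is bounded. This is also the length on $S_n$ of the image of $\beta$ under $m_n$ Dehn twists about $\alpha$, taken in the appropriate direction. Different integers give different images, so Lemma \ref{lem:finite} lets us assume that $m_n$ is constant. Then the twist of $S_n$ about $\alpha$ converges. Doing this for each such $\alpha$ makes $S_n$ converge.
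\end{proof}

%*********************************************************
\section{Filtered screens and short curves}
\label{sec:screens}

\subsection{Filtered screens}

For $A\subseteq E$, let $G(A)$ be the subgraph formed by the edges in $A$. Let $N(A)\subset F$ be a regular neighborhood of $G(A)$, with a once-punctured disk around each punctured vertex. Let $\partial A$ be the set of curves isotopic to a boundary component of $N(A)$. By our convention on curves, null-homotopic and puncture-parallel components are discarded, and parallel components are counted once.

The components of the preimage of $N(A)$ in $\HH$ are neighborhoods of subtrees of $\tG$. They are simply connected, so $N(A)$ is incompressible. Moreover, a curve is isotopic into $N(A)$ if and only if its edge-path lies in $G(A)$. Indeed, both conditions say that it preserves one of these subtrees, since an invariant subtree contains the tree axis.

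\begin{definition}[Filtered screen and its boundary \cite{LP}]
A set $A\subseteq E$ is \emph{quasi recurrent} if $G(A)$ has no unpunctured univalent vertex. A \emph{filtered screen} on $G$ is an ordered partition $\vec{\cE}=(L^0,\dots,L^n)$ of $E$ into non-empty sets such that every $L^{\geq k}=L^k\cup\dots\cup L^n$ is quasi recurrent. Its \emph{boundary} is
\[
\partial\vec{\cE}=\bigcup_k\partial L^{\geq k}.
\]
\end{definition}

In \cite{LP} the same set is written as a union of relative boundaries, which omit at each level the curves already present at the previous one.

Every $A\subseteq E$ has a largest quasi recurrent subset $\core(A)$, obtained by repeatedly deleting an edge that ends at an unpunctured univalent vertex. Each deletion either changes $N(A)$ by an isotopy or removes a component that is a disk or once-punctured disk. Therefore
\begin{equation}
\label{eq:core}
\partial\core(A)=\partial A .
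\end{equation}

\subsection{Stable paths and their pinch curves}

\begin{definition}[Stable path and its filtered screen]
A path $X_t$, $t\geq1$, of simplicial coordinates in $\cC(G)$ is \emph{stable} if every ratio $X_t(e)/X_t(f)$, for $e,f\in E$, has a limit in $[0,\infty]$ as $t\to\infty$. Its \emph{comparability filtration} $E=E_0\supsetneq\dots\supsetneq E_m\supsetneq E_{m+1}=\emptyset$ is given by
\[
E_{k+1}=\{e\in E_k:\ X_t(e)/X_t(f)\to0\text{ for some }f\in E_k\}.
\]
The distinct non-empty sets among $E=\core(E_0)\supseteq\core(E_1)\supseteq\cdots$ are the sets $L^{\geq j}$ of a filtered screen on $G$, which we denote $\vec{\cE}(X_t)$.
\end{definition}

\begin{lemma}
\label{lem:boundary}
Along a stable path $X_t$, or along any sequence $X_{t_n}$ on it with $t_n\to\infty$, the set of dominated curves is $\partial\vec{\cE}(X_t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:core}, $\partial\vec{\cE}(X_t)=\bigcup_k\partial E_k$. Define the \emph{level} of a curve $\gamma$ to be the largest $k$ for which its edge-path lies in $G(E_k)$. Then $X_t(\gamma)/X_t(e)$ has a finite positive limit for each $e\in E_k-E_{k+1}$. So $\gamma$ is dominated exactly when every curve crossing it has smaller level.

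Suppose $\gamma\in\partial E_k$. Then $\gamma$ has level at least $k$. Every curve of level at least $k$ is isotopic into the interior of $N(E_k)$, and so does not cross $\gamma$. Hence $\gamma$ is dominated.

Suppose $\gamma$ has level $k$ and $\gamma\notin\partial E_k$. Then $\gamma$ is non-peripheral in a component of the incompressible subsurface $N(E_k)$, so it is crossed by another curve in that component. That curve has level at least $k$. Hence $\gamma$ is not dominated.
\end{proof}

We can now prove the theorem. To say that a path is \emph{asymptotic to a stable curve with pinch curves $\sigma$} may mean only that $\sigma$ is the set of curves whose lengths tend to zero, or, more strongly, that the path converges to a point of $T_\sigma$. Parts (1) and (2) below establish the equivalence under either reading.

\begin{theorem}[LaFountain--Penner]
\label{thm:main}
A curve family $\sigma$ is the boundary of a filtered screen on $G$ if and only if some stable path of simplicial coordinates in $\cC(G)$ projects to a path in $T(F)$ asymptotic to a stable curve with pinch curves $\sigma$. More precisely:
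\begin{enumerate}
\item Along any stable path $X_t$, the length of each curve in $\partial\vec{\cE}(X_t)$ tends to zero, and the length of each other curve is bounded away from zero.
\item Every filtered screen $\vec{\cE}$ on $G$ equals $\vec{\cE}(X_t)$ for a stable path $X_t$ that converges in $\bar T(F)$ to a point of $T_{\partial\vec{\cE}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $\sigma=\partial\vec{\cE}(X_t)$. By Proposition \ref{prop:compact}, every sequence $t_n\to\infty$ has a subsequence along which the path converges in $\bar T(F)$. By Proposition \ref{prop:pinch} and Lemma \ref{lem:boundary}, every such limit lies in $T_\sigma$. The claim follows from continuity of lengths.

(2) Given $\vec{\cE}=(L^0,\dots,L^n)$, set $X_t(e)=t^{-k}$ for $e\in L^k$. By Theorem \ref{thm:cell} this is a path in $\cC(G)$. It is stable with $E_k=L^{\geq k}$, so $\vec{\cE}(X_t)=\vec{\cE}$.

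By the same theorem, the lambda lengths at time $t$ are the unique positive solution of a system of equations that are rational in them and in $t$. So they are semialgebraic functions of $t$, and hence so is $\cosh(\ell(\gamma)/2)$ for each curve $\gamma$. A semialgebraic function of one variable is eventually monotone \cite[Chapter 3]{D}. Thus every $\ell(\gamma)$ has a limit in $[0,\infty]$. Since lengths separate points, the subsequential limits found in (1) all coincide, and the path converges to a point of $T_{\partial\vec{\cE}}$.
\end{proof}

\begin{remark}
The limiting filtered screen that \cite{LP} attaches to a stable path lives on a collapse of $G$. It has the same boundary as ours, so (1) holds for it too. In detail, let
\[
C=\bigcup_k\bigl(E_k-(E_{k+1}\cup\core(E_k))\bigr).
\]
In \cite{LP} one collapses $C$ and uses the nested sets $E_k-C$. If $Q$ is non-empty and quasi recurrent, and $j$ is largest with $Q\subseteq E_j$, then $Q\subseteq\core(E_j)$. So $Q$ contains an edge of $E_j-E_{j+1}$ that is not in $C$. It follows that $\core(C)=\emptyset$ and $\core(E_k\cup C)=\core(E_k)$. The first equality says that $C$ is a forest with at most one punctured vertex in each tree. After it is collapsed, the set $E_k-C$ therefore has boundary $\partial(E_k\cup C)$, which equals $\partial E_k$ by the second equality and \eqref{eq:core}.
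\end{remark}

\end{document}
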